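\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{lem}{Lemma}
\newtheorem{lemma}[lem]{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{theorem}[lem]{Theorem}
\numberwithin{lem}{section}

\theoremstyle{remark}
\newtheorem{remark}[lem]{Remark}
\newtheorem{example}[lem]{Example}

\numberwithin{equation}{section}

\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\U{{\mathcal U}}
\def\L{{\mathcal L}}
\def\FF{{\mathcal F}}
\def\Z{{\mathbb Z}}
\def\x{{\bf x}}
\def\F{{\bf F}}
\def\hF{{\hat F}}
\def\Frac{{\rm Frac}}

\begin{document}
\title{The Laurent phenomenon from one mutation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of Lam and Pylyavskyy's Laurent phenomenon for LP algebras, in which the caterpillar lemma is replaced by one congruence for a single mutation.
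\end{abstract}
\maketitle

\section{Introduction}
In \cite{LP} Lam and Pylyavskyy introduced {\it Laurent phenomenon algebras}, or {\it LP algebras}. Like the cluster algebras of Fomin and Zelevinsky \cite{CA1}, these are built from an initial {\it seed} by repeated {\it mutation}, but their exchange polynomials may have any number of terms. The main theorem of \cite{LP} is the {\it Laurent phenomenon}: the Laurent polynomial ring of any one seed contains the cluster variables of all the others.

The proof in \cite{LP} adapts the caterpillar lemma of \cite{CA1,FZLP}. It follows three consecutive mutations and shows, case by case, that the new variables are Laurent polynomials satisfying two coprimality conditions. For cluster algebras there is a second route, due to Berenstein, Fomin and Zelevinsky \cite{CA3}, who showed that under a coprimality hypothesis the {\it upper bound} of a seed is invariant under mutation. Gross, Hacking and Keel \cite{GHK} gave a geometric version of it using blowups. Du and Li \cite{DL} carried the method of \cite{CA3} over to those LP algebras whose exchange polynomials equal their exchange Laurent polynomials. Recently Fei \cite[Theorem 1.3]{Fei} proved invariance of the upper bound for all LP algebras; see also \cite[Section 3.1]{Dai}. His argument, however, takes the caterpillar computations \cite[Lemmas 5.2 and 5.4]{LP} as input. We know of no earlier proof of the full theorem that avoids them.

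In this paper we give such a proof. Each variable $x_j$ of a seed determines a valuation $v_j$, for which $x_j$ and its exchange polynomial both have value one. When we mutate at $i \neq j$, the two parts of the mutation rule give
$$
v_j(\text{new variable}) = 0, \qquad v_j(\text{new exchange polynomial of $x_j$}) > 0.
$$
The first statement is the definition of the exchange Laurent polynomial, and the second is a one-line congruence. Together they imply that mutation cannot enlarge the upper bound, and the theorem follows.

We point out three features of the argument:
\begin{enumerate}
\item It examines one mutation rather than three, and has no coprimality step.
\item Its only case distinction is the one in the definition of mutation. Constant or proportional exchange polynomials need no separate treatment.
\item It works over every unique factorization domain, and assumes no result on cluster algebras or LP algebras. Fei's theorem comes out as Corollary \ref{C:upper}.
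\end{enumerate}

The objects we use are known. The strategy of upper bounds comes from \cite{CA3}, and Lemma \ref{L:test} is a form of \cite[Lemma 4.1]{CA3}. The valuation $v_j$ appears as the function ``den'' in \cite[Section 8]{LP2}. Daisey \cite[Section 3.2]{Dai} uses it, with the Laurent phenomenon already in hand, to show that cluster variables are prime in the upper LP algebra; see \cite{CKQ} for the cluster case. Geometrically, $v_j$ is the order of vanishing along the exceptional divisor of the blowup of $x_j = F_j = 0$, which is the point of view of \cite{GHK}. Our contribution is the direct proof of the inequality in Lemma \ref{L:key}, and the observation that this inequality is enough.

Section \ref{sec:seeds} recalls seeds and mutation, and introduces the valuations. Section \ref{sec:LP} recalls LP algebras and, for completeness, reproves that their definition makes sense. The Laurent phenomenon is proved in Section \ref{sec:proof}. In Section \ref{sec:compare} we explain which steps of the caterpillar argument have disappeared, and why.

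\section{Seeds, valuations and mutation}\label{sec:seeds}
The definitions of seed and mutation below are those of \cite[Section 2]{LP}.

\subsection{Seeds}
Fix a unique factorization domain $S$, and a field $\FF$ of rational functions in $n \geq 1$ variables over $\Frac(S)$. We write $f \propto g$ when $f/g$ is a unit of $S$. A {\it seed} $t = (\x,\F)$ consists of {\it cluster variables} $x_1,\ldots,x_n$, which freely generate $\FF$ over $\Frac(S)$, and {\it exchange polynomials} $F_1,\ldots,F_n \in S[x_1,\ldots,x_n]$, such that for every $j$:
\begin{enumerate}
\item[(LP1)] $F_j$ is irreducible, and no $x_k$ divides it;
\item[(LP2)] $x_j$ does not occur in $F_j$.
\end{enumerate}
(If $\x$ is only assumed to be a transcendence basis, replace $\FF$ by $\Frac(S)(\x)$, a field which mutation does not change.) For $i \neq j$ we put
$$
\L(t) = S[x_1^{\pm1},\ldots,x_n^{\pm1}], \qquad A_j = S[x_k^{\pm 1} : k \neq j], \qquad D_{ij} = S[x_k^{\pm1} : k \neq i,j].
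$$

\subsection{Valuations}
Let $y_j = F_j/x_j$. The Laurent polynomial ring $A_j[y_j^{\pm1}]$ is a unique factorization domain with fraction field $\FF$. By (LP1) and (LP2), $F_j$ is a prime of $A_j$, and hence of $A_j[y_j^{\pm1}]$. Let $v_j(f) \in \Z$ be the exponent of this prime in a non-zero $f \in \FF$, and let $v_j(0) = \infty$. Then $v_j$ is a valuation: $v_j(fg) = v_j(f)+v_j(g)$ and $v_j(f+g) \geq \min(v_j(f),v_j(g))$. Since $x_j = F_j/y_j$, we have
\begin{equation}\label{E:values}
v_j \geq 0 \text{ on } A_j, \qquad v_j(x_j) = v_j(F_j) = 1, \qquad v_j(x_k) = 0 \text{ for } k \neq j.
\end{equation}
For $c_r \in A_j$, the coefficients of $\sum_r c_r x_j^r$ as a Laurent polynomial in $y_j$ are the $c_rF_j^r$, so
\begin{equation}\label{E:min}
v_j\Big(\sum_r c_r x_j^r\Big) = \min_r\, (v_j(c_r) + r).
\end{equation}

The {\it exchange Laurent polynomial} $\hF_i = F_i/\prod_{j \neq i} x_j^{a_j}$ is defined in \cite{LP} by requiring, for each $j \neq i$, that $\hF_i|_{x_j \leftarrow F_j/y}$ be an element of $A_j[y^{\pm1}]$ not divisible by $F_j$. Take the indeterminate $y$ to be $y_j$. The substitution then merely rewrites $\hF_i$ as an element of $A_j[y_j^{\pm1}][F_j^{-1}]$, and the requirement reads
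\begin{equation}\label{E:hat}
v_j(\hF_i) = 0 \quad \text{for all } j \neq i.
\end{equation}
By \eqref{E:values}, its unique solution is $a_j = v_j(F_i) \geq 0$.

The next lemma, a version of \cite[Lemma 2.7]{LP}, is already needed to state the mutation rule.

\begin{lemma}\label{L:Z}
Suppose that $F_j$ involves $x_i$. Then $v_j$ vanishes on the non-zero elements of $D_{ij}$. Moreover $v_j(F_i) = 0$, and $\hF_i$ lies in $D_{ij}[x_j]$ and has non-zero constant term.
\end{lemma}
\begin{proof}
By (LP1), at least two different powers of $x_i$ occur in $F_j \in A_j = D_{ij}[x_i^{\pm1}]$. The same is then true of every non-zero multiple of $F_j$, which gives the first claim. The polynomial $F_i \in D_{ij}[x_j]$ has non-zero constant term by (LP1), so $v_j(F_i) = 0$ by \eqref{E:min}. Hence $\hF_i/F_i$ is a unit of $D_{ij}$.
\end{proof}

\subsection{Mutations}
A {\it mutation} of $t$ at $i$ is a pair $t' = (\x',\F')$ constructed as follows. Put $x'_i = \hF_i/x_i$ and $F'_i = F_i$. For $j \neq i$ put $x'_j = x_j$. If $F_j$ does not involve $x_i$, choose any $F'_j \propto F_j$. If it does, let
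$$
Z = \hF_i|_{x_j \leftarrow 0} \in D_{ij} \setminus \{0\}, \qquad G_j = F_j|_{x_i \leftarrow Z/x'_i}.
$$
Remove from $G_j$ all powers of the prime factors that it shares with $Z$. Then multiply by a Laurent monomial in the $x'_k$, $k \neq j$, whose coefficient is a unit of $S$, so as to get a polynomial in $\x'$ divisible by no $x'_k$. The result is $F'_j$. In particular,
\begin{equation}\label{E:shape}
F'_j = q\,(x'_i)^m\, G_j \quad \text{for some non-zero } q \in \Frac(D_{ij}) \text{ and some } m \in \Z.
\end{equation}

\begin{example}\label{ex:1}
Take $S = \Z$ and the seed
$$
t = \{(a,\, b+2),\ (b,\, a+c+1),\ (c,\, a^2+3a+b+2)\},
$$
where each variable is listed with its exchange polynomial. Since $F_c = F_a + 3a + a^2$, formula \eqref{E:min} gives $v_a(F_c) = 1$, while $v_b(F_c) = 0$ by Lemma \ref{L:Z}. Thus $\hF_c = F_c/a$, and mutation at $c$ produces the variable $d = F_c/(ac)$. To update $F_b$ we compute
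$$
Z = \frac{(a+1)(a+2)}{a}, \qquad G_b = \frac{a+1}{ad}\,(ad+a+2), \qquad F'_b = ad+a+2.
$$
\end{example}

\section{LP algebras}\label{sec:LP}
An {\it LP algebra} $\A$ is given by a collection of seeds, connected by mutations, which contains a chosen mutation $\mu_i(t)$ of each of its seeds $t$ at each index $i$. As a ring, $\A$ is generated over $S$ by the cluster variables of these seeds.

This definition presupposes the following fact \cite[Propositions 2.15 and 2.16]{LP}. We include a proof so that nothing rests on a citation. A reader who accepts the definition can go directly to Section \ref{sec:proof}.

\begin{prop}\label{P:valid}
If $t'$ is a mutation of a seed $t$ at $i$, then $t'$ is a seed, and $t$ is a mutation of $t'$ at $i$.
\end{prop}
\begin{proof}
Since $\hF_i$ is a non-zero element of $A_i$, the $x'_k$ freely generate $\FF$. Exchange polynomials not involving $x_i$ change only by units of $S$, so they still satisfy (LP1) and (LP2), and can be changed back.

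Suppose that $F_j$ involves $x_i$. The substitution $x_i \leftarrow Z/x'_i$ is an isomorphism
$$
\phi: D_{ij}[Z^{-1}][x_i^{\pm1}] \longrightarrow D_{ij}[Z^{-1}][(x'_i)^{\pm1}],
$$
with inverse $x'_i \leftarrow Z/x_i$. These two rings are localizations of $S[x_k : k \neq j]$ and $S[x'_k : k \neq j]$. Call a polynomial {\it reduced} if none of its prime factors becomes a unit in the localization. Every non-zero element of the localization has a reduced associate, unique up to a unit of $S$, and a reduced polynomial is prime exactly when it is prime in the localization.

The mutation rule says that $F'_j$ is a reduced associate of $\phi(F_j)$. Now $F_j$ is prime, and it is reduced by (LP1), since it involves $x_i$ and $Z$ does not. Hence $F'_j$ is prime, and $t'$ is a seed. Moreover $F_j$ is a reduced associate of $\phi^{-1}(F'_j)$, and $F'_j$ involves $x'_i$ because two different powers of $x'_i$ occur in $\phi(F_j)$.

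So mutating $t'$ at $i$ can return $t$, provided that $\hF'_i = \hF_i$. This means that $v'_j(F_i) = v_j(F_i)$ for all $j \neq i$, where the $v'_j$ are the valuations of $t'$. If $F_j$ involves $x_i$, both sides vanish by Lemma \ref{L:Z}. Otherwise $F'_j \propto F_j$ lies in $D_{ij}$, and \eqref{E:min} shows that $v'_j = v_j$ on $D_{ij}[x_j]$, which contains $F_i$.
\end{proof}

\section{The valuation lemma and Laurent phenomenon}\label{sec:proof}
We now prove the main theorem of \cite{LP}.

\begin{theorem}[{\cite[Theorem 5.1]{LP}}]\label{T:Laurent}
For every seed $t$ of an LP algebra $\A$, the ring $\L(t)$ contains all cluster variables of $\A$.
\end{theorem}

To a seed $t$ we attach the subrings
$$
\B_j(t) = A_j[x_j,\, F_j/x_j], \qquad \U(t) = \bigcap_{j=1}^n \B_j(t)
$$
of $\L(t)$. All of them contain $x_1,\ldots,x_n$. Throughout this section, $A_j$ and $v_j$ refer to the seed $t$.

\begin{lemma}\label{L:test}
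If $f \in \L(t)$ and $v_j(f) \geq 0$, then $f \in \B_j(t)$.
\end{lemma}
\begin{proof}
Write $f = \sum_r c_r x_j^r$ with $c_r \in A_j$. The terms with $r \geq 0$ lie in $A_j[x_j]$. For $r < 0$, formula \eqref{E:min} shows that $F_j^{-r}$ divides $c_r$ in $A_j$, so $c_rx_j^r \in A_j[F_j/x_j]$.
\end{proof}

\begin{lemma}[Valuation lemma]\label{L:key}
Let $t'$ be a mutation of $t$ at $i$, and let $j \neq i$. Then $v_j \geq 0$ on $\B_j(t')$.
\end{lemma}
\begin{proof}
The ring $\B_j(t')$ is generated over $D_{ij}$ by $(x'_i)^{\pm1}$, $x_j$ and $F'_j/x_j$. By \eqref{E:hat},
$$
v_j(x'_i) = v_j(\hF_i) - v_j(x_i) = 0.
$$
In view of \eqref{E:values}, it remains to show that $v_j(F'_j) \geq 1$. If $F_j$ does not involve $x_i$, this holds because $F'_j \propto F_j$.

Otherwise we compute in the ring $\{v_j \geq 0\}$, which contains $D_{ij}[x_i,x_j,1/x'_i]$, modulo its ideal $\{v_j \geq 1\}$. Since $x_j \equiv 0$ and $\hF_i \in D_{ij}[x_j]$, we have $Z \equiv \hF_i$. Thus $Z/x'_i \equiv x_i$, and so
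\begin{equation}\label{E:cong}
G_j = F_j|_{x_i \leftarrow Z/x'_i} \equiv F_j \equiv 0.
\end{equation}
In \eqref{E:shape} we have $v_j(q) = 0$ by Lemma \ref{L:Z}. Therefore $v_j(F'_j) = v_j(G_j) \geq 1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Laurent}]
Let $t'$ be a mutation of an arbitrary seed $t$ at $i$. We claim that
\begin{equation}\label{E:incl}
\U(t') \subseteq \U(t).
\end{equation}
The product $x_ix'_i$ equals $F_i = F'_i$ up to a unit of $A_i$, so $\B_i(t') = A_i[x_i,x'_i] = \B_i(t)$. Hence any $f \in \U(t')$ lies in $\B_i(t)$, and in particular in $\L(t)$. For $j \neq i$, Lemma \ref{L:key} gives $v_j(f) \geq 0$, and then Lemma \ref{L:test} gives $f \in \B_j(t)$. This proves \eqref{E:incl}.

Every seed $s$ of $\A$ is reached from the given seed $t$ by a sequence of mutations. Applying \eqref{E:incl} at each step, we find that the cluster variables of $s$ lie in $\U(s) \subseteq \U(t) \subseteq \L(t)$.
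\end{proof}

\begin{example}
In Example \ref{ex:1} we have $F'_b = ad+a+2 = \big((a+2)F_b + b\big)/c$, which shows directly that $v_b(F'_b) \geq 1$. A further mutation at $b$ produces the variable
$$
\frac{F'_b}{b} = \frac{(a+2)(a+c+1)+b}{bc} = \frac{(a+2)(F_b/b) + 1}{c} = \frac{F_c/c + a + 2}{b}.
$$
The three expressions place it in $\B_a(t)$, $\B_b(t)$ and $\B_c(t)$ respectively, as \eqref{E:incl} predicts.
\end{example}

The proof also identifies $\U(t)$ with the upper bound of $t$, and recovers Fei's theorem.

\begin{cor}[{\cite[Theorem 1.3]{Fei}}]\label{C:upper}
For every seed $t$ of an LP algebra $\A$ we have
$$
\L(t) \cap \bigcap_{j=1}^n \L(\mu_j(t)) = \U(t) = \bigcap_{s} \L(s),
$$
where $s$ runs over all seeds of $\A$. In particular, this ring does not depend on $t$.
\end{cor}
\begin{proof}
We have $v_j \geq 0$ on $\L(\mu_j(t)) = A_j[y_j^{\pm1}]$, so the first ring lies in the second by Lemma \ref{L:test}. Applying \eqref{E:incl} along a path from $s$ to $t$ gives $\U(t) \subseteq \U(s) \subseteq \L(s)$, so the second lies in the third. The third plainly lies in the first.
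\end{proof}

\section{Comparison with the caterpillar lemma}\label{sec:compare}
Let $t' = \mu_i(t)$ and $j \neq i$. In our notation, the proof in \cite[Section 5]{LP} studies the path through the four seeds $\mu_j(t)$, $t$, $t'$, $\mu_j(t')$, and works in the ring $\L(\mu_j(t))$. Most of the effort goes into \cite[Lemmas 5.3 and 5.4]{LP}, which show that the last variable $w = \hF'_j/x_j$ lies in this ring and is coprime there to the prime $x_j$. This amounts to three assertions:
\begin{enumerate}
\item $w$ has no pole at the prime $x_j$;
\item $w$ has no pole at any other prime;
\item $w$ has no zero at the prime $x_j$.
\end{enumerate}

Our proof retains only (1). The congruence \eqref{E:cong} that establishes it is the counterpart of \cite[(5.1)]{LP}, and goes back to the substitution condition in the caterpillar lemma of \cite{FZLP}.

Assertion (2) requires control of the power of $x'_i$ in the denominator of $\hF'_j$, and this is the source of the case analysis in \cite{LP}. We do not need it, because the element being tested is already known to lie in $\L(t)$, so that by Lemma \ref{L:test} only $v_j$ matters. Indeed, $\hF'_j$ never appears in Section \ref{sec:proof}.

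Assertion (3) is obtained in \cite{LP}, in the main case, from a first-order expansion. It is needed there because $w$ is inverted in $\L(\mu_j(t'))$. The smaller ring $\B_j(t')$ does not invert $w$, so an inequality for $v_j(F'_j)$ suffices.

Nor do we need the explicit descriptions of rank two intersections of Laurent rings on which the invariance proof of \cite{CA3} rests. We end with an example showing the role of the normalization \eqref{E:hat}, which takes the place of the coprimality hypothesis of \cite{CA3}.

\begin{example}
Let $P$ be a prime of $S$ and $t = \{(x_1,P),(x_2,P)\}$. This is the simplest instance of the situation treated separately in \cite[Lemma 5.3]{LP}. Here $v_2(P) = 1$, so $x'_1 = P/(x_1x_2)$ and $v_2(x'_1) = 0$, and Lemma \ref{L:key} applies as in any other case. Suppose we had used $z = P/x_1$ instead, forming the seed $s = \{(z,P),(x_2,P)\}$. Then $\U(s)$ would contain $P/(zx_2) = x_1/x_2$, which is not in $\U(t)$ because $v_2(x_1/x_2) = -1$. So \eqref{E:incl} fails without the normalization.
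\end{example}

\begin{thebibliography}{FZLP}

\bibitem[CA1]{CA1} S.~Fomin and A.~Zelevinsky, Cluster algebras I: Foundations, J. Amer. Math. Soc. {\bf 15} (2002), 497--529.

\bibitem[CA3]{CA3} A.~Berenstein, S.~Fomin and A.~Zelevinsky, Cluster algebras III: Upper bounds and double Bruhat cells, Duke Math. J. {\bf 126} (2005), 1--52.

\bibitem[CKQ]{CKQ} P.~Cao, B.~Keller and F.~Qin, The valuation pairing on an upper cluster algebra, arXiv:2204.09576.

\bibitem[Dai]{Dai} O.~Daisey, Linear Laurent phenomenon algebras are of finite type, arXiv:2610.17441.

\bibitem[DL]{DL} Q.~Du and F.~Li, Some elementary properties of Laurent phenomenon algebras, Electron. Res. Arch. {\bf 30} (2022), 3019--3041; arXiv:2201.02917.

\bibitem[Fei]{Fei} J.~Fei, Symmetric branching via Laurent phenomenon algebras, arXiv:2609.32425.

\bibitem[FZLP]{FZLP} S.~Fomin and A.~Zelevinsky, The Laurent phenomenon, Adv. in Appl. Math. {\bf 28} (2002), 119--144.

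\bibitem[GHK]{GHK} M.~Gross, P.~Hacking and S.~Keel, Birational geometry of cluster algebras, Algebr. Geom. {\bf 2} (2015), 137--175; arXiv:1309.2573.

\bibitem[LP]{LP} T.~Lam and P.~Pylyavskyy, Laurent phenomenon algebras, Camb. J. Math. {\bf 4} (2016), 121--162; arXiv:1206.2611.

\bibitem[LP2]{LP2} T.~Lam and P.~Pylyavskyy, Linear Laurent phenomenon algebras, Int. Math. Res. Not. IMRN (2016), 3163--3203; arXiv:1206.2612.

\end{thebibliography}
\end{document}
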